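# Quantized effective doping and sharp Fermi surfaces in metals with vacancy disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far vacancy disorder can change the Fermi volume of a metal without broadening its Fermi surface. For independent electrons whose Fermi-level states are locally dressed Bloch waves, we prove that the Fermi volume and the density differ by an integer combination of vacancy cluster probabilities. A repulsive vacancy potential realizes this law exactly at finite concentration and with any short-range order. The averaged momentum distribution then keeps a true discontinuity, and at the composition K$_{0.8}$Fe$_{1.6}$Se$_2$ the effective doping can reach 0.8 electrons per Fe site. Detuning the potential changes the quantized value only at second order, up to logarithms.

---

The iron selenide superconductors K$_x$Fe$_{2-y}$Se$_2$ [1] lack about one Fe atom in five. Diffraction finds a $\sqrt5\times\sqrt5$ vacancy order [2], yet photoemission shows large, unreconstructed electron pockets [3]. Berlijn, Hirschfeld and Ku [4] averaged first-principles spectra of K$_{0.8}$Fe$_{1.6}$Se$_2$ over ten supercells with uncorrelated vacancies. They obtained a broad, unreconstructed Fermi surface that looks doped by 0.5 electrons per Fe, although the compound is undoped. They attributed this effective doping to asymmetric broadening by the repulsive vacancy potential, concluded that Luttinger's theorem fails under strong disorder, and left short-range order open.

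Other calculations have supported this picture. Haverkort, Elfimov and Sawatzky found no simple relation between Fermi volume and density in random alloys [5]. Se vacancies in FeSe were found to act as hole dopants through broadening [6], and further numerical work confirmed that metallic states survive random Fe vacancies [7]. Analytically, the failure of rigid-band counting has long been understood to first order in the impurity concentration [8].

Two questions remain. Does a large effective doping require a broad Fermi surface? And does any exact law replace Luttinger's at finite concentration? On-site and intersite scattering nearly cancel at the Fermi level in Ru-substituted BaFe$_2$As$_2$ [9], and designed defects can leave special states unscattered [10], but these works give no counting law. Quantized counts are known for aperiodic *insulators*, through gap labelling [11], and for clean fractionalized metals [12].

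In this Letter we answer both questions. We show that for a sharp Fermi surface Luttinger's theorem survives up to a quantized shift. We then solve a vacancy model that has a larger effective doping than that of Ref. [4], zero linewidth at the Fermi level, and arbitrary short-range order. Last, we bound the corrections for general potentials. The proofs are in the Supplementary information.

Let $H_0$ be a periodic, finite-range Wannier Hamiltonian on $\mathbb Z^d$, with $\nu$ orbitals and one Fe site per cell. Counts are per cell and per spin, and $\int dk=1$. Write $K_0=H_0-\mu$, and let $n_0$ count the clean states below $\mu$. We assume a regular Fermi surface: at each of its points a single band, with Bloch vector $u_k$, crosses $\mu$ with velocity $v_k\ne0$.

Set $\eta_x=1$ on vacant sites and $\eta_x=0$ elsewhere. Let $\Pi_x$ project on the Fe orbitals at $x$, and put $Q=\sum_x\eta_x\Pi_x$ and $P=1-Q$. The disordered Hamiltonian $H$ acts on the range of $P$. It has finite range, depends on the nearby $\eta_x$ in the same way in every cell, and equals $H_0$ when there are no vacancies. Its number of states below $\mu$ is $N$.

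We allow either all configurations or all those obeying a hard-core exclusion. The average $\langle\cdot\rangle$ is over any translation-invariant ensemble of them with concentration $c<1$. The structure factor $S$ is defined by $\langle\eta_x\eta_0\rangle-c^2=\int S(dq)e^{iqx}$. Short-range order means that this covariance is absolutely summable.

We first define a sharp Fermi surface. Call a translation-covariant operator *local* if its elements $L_{xy}(\eta)$ decay faster than any power of $|x-y|$, and change by less than any power of $1/r$ when $\eta$ is altered beyond distance $r$ from $x$. Both bounds are to be uniform.

We call $H$ *sharp at $\mu$* if there is a local $M$, equal to 1 without vacancies, with the following property. In every configuration, the bounded solutions of $H\phi=\mu\phi$ are exactly the functions $M\chi$, where $\chi$ is a bounded solution of $H_0\chi=\mu\chi$. Vacancies may thus deform the Fermi-level Bloch waves strongly, but they produce no outgoing waves and no additional states at $\mu$. The Fermi volume, including filled bands, is then $N_L=n_0$.

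**Theorem 1.** *If $H$ is sharp at $\mu$, there are finitely many finite clusters $\alpha$ and integers $m_\alpha$, independent of the ensemble, such that*

$$N_L-N=\sum_\alpha m_\alpha\Big\langle\prod_{x\in\alpha}\eta_x\Big\rangle .\tag{1}$$

For independent vacancies the right side is a polynomial in $c$ with integer coefficients. For vacancies kept far enough apart it is $mc$, with a single integer $m$. Every integer combination can occur, as one sees by adding decoupled levels that cross $\mu$ when a given cluster is vacant.

The proof hybridizes the disordered metal with a particle-hole mirror of the clean one, as in an excitonic insulator [13]. Sharpness forces a gap to open in every configuration, and states below a gap can be counted by integers.

A nonzero shift can occur even when the vacancies remove the orbitals that form the Fermi surface. Let $h$ be the on-site Fe block of $H_0$, with $m$ eigenvalues below $\mu$ and none at $\mu$. Suppose that no direct Fe–Fe hopping connects two vacant sites. This holds for all configurations if hopping proceeds through Se. Otherwise it is a hard-core condition, and excluding first and second neighbors on the square lattice still permits $c=1/5$. Define

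$$H_*=PH_0P+\sum_x\eta_xV_x,\qquad V_x=(1-\Pi_x)H_0\Pi_x\,\frac1{\mu-h}\,\Pi_xH_0(1-\Pi_x).\tag{2}$$

The potential $V_x$ is the usual decimation self-energy of the missing atom, frozen at $\mu$. It is the same for every vacancy, and it is repulsive when the Fe levels lie below $\mu$. We call such vacancies *transparent*.

For example, take one Fe level at zero energy, coupled with amplitude $t$ to four lower-lying ligands at the adjacent plaquette centers. For $\mu$ inside the antibonding band, $m=1$ and $V_x=(t^2/\mu)|s_x\rangle\langle s_x|$, where $s_x$ is the sum of the four ligand orbitals.

Let $\Pi$ be the Fe projector within a cell, $D=\langle P\rangle=1-c\Pi$, and $d_k=u_k^\dagger Du_k$. Call $q$ a *nesting vector* if the Fermi surface and its translate by $q$ share a set of positive surface measure. This includes $q=0$.

**Theorem 2.** *(a) $H_*$ is sharp at $\mu$, and in every ensemble*

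$$N_L-N=mc.\tag{3}$$

*(b) For any short-range order, the averaged momentum distribution jumps at each point of the clean Fermi surface by the orbital matrix*

$$Z_k=Du_ku_k^\dagger D/d_k.\tag{4}$$

*The quasiparticle velocity is $v_k/d_k$.*

*(c) If $S$ gives no weight to nesting vectors, then, as a measure in $k$ and in the limit of perfect energy resolution,*

$$\langle A(k,\mu)\rangle=D\,A_0(k)\,D+\int S(dq)\,\Pi A_0(k-q)\Pi,\qquad A_0=\delta(K_0).\tag{5}$$

Equation (5) shows exactly how disorder removes the reconstruction. Each Bragg peak of $S$ produces a replica sheet. Perfect $\sqrt5\times\sqrt5$ order gives four, each with Fe intensity $c^2/(1-c)^2=1/16$ of the main sheet. For short-range order the second term is a bounded background, while the main sheet stays infinitely narrow. A state of pure Fe character has $\mathrm{tr}\,Z_k=1-c$.

Now take the composition K$_{0.8}$Fe$_{1.6}$Se$_2$, treating K as a uniform donor background. The Fe-$d$ and Se-$p$ orbitals hold $2N=10.8$ electrons per Fe site, and a compensated Fermi surface corresponds to 12. With $c=0.2$, Eq. (3) gives the effective doping

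$$\Delta n=2N_L-12=0.4\,(m-3).\tag{6}$$

Ordinary valence counting is the case $m=3$. If all five on-site $d$ levels lie below $\mu$, then $\Delta n=0.8$. Each vacancy then removes ten states from below $\mu$ but only six $d$ electrons, and the other four electrons enlarge the pockets. No broadening at the Fermi level is involved.

Transparency is a tuned condition, so we next allow any finite-range potential, $H=H_*+W$ with $W=PWP$. The term $W$ may include other bounded stationary disorder, such as K vacancies. Put $\bar K=K_0+\langle W\rangle$, and let $\bar N(E)$ count its states below $E$. Let $\tau(O)=\langle\mathrm{tr}\,O_{00}\rangle$ be the trace per cell. For a resolution $0<\epsilon\le1/2$, in fixed energy units, define

$$\Lambda=(|\bar K|+\epsilon)^{1/2},\qquad B=\Lambda^{-1}\big[i\epsilon(P-D)-W+\langle W\rangle\big]\Lambda^{-1},\qquad X=\tau(B^\dagger B).$$

The number $X$ involves only two-point correlations of $P$ and $W$. Let $\langle A_\epsilon(k)\rangle$ be the exact averaged spectral function at $\mu+i\epsilon$. Let $\mathcal A_\epsilon(k)$ be the right side of Eq. (5) with $A_0$ replaced by $-\pi^{-1}\mathrm{Im}\,(i\epsilon D-\bar K)^{-1}$.

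**Theorem 3.** *For every $W$ and every ensemble,*

$$\bar N(-\epsilon)-4X\le N+mc\le\bar N(\epsilon)+4X.\tag{7}$$

*If $\bar K$ has a regular Fermi surface, then, with $\|\cdot\|_1$ the trace norm,*

$$\int dk\,\big\|\langle A_\epsilon(k)\rangle-\mathcal A_\epsilon(k)\big\|_1\le C\Big(\sqrt{X/\epsilon}+X/\epsilon\Big).\tag{8}$$

*If $W=wW_1$ with $w>0$ small, and $\eta_x$ and the elements of $W_1$ have absolutely summable autocovariances, then $X\le C(w^2+\epsilon^2)\ln^2\epsilon$. The constants $C$ are then independent of $w$ and $\epsilon$.*

In this last case the error in Eq. (8) vanishes for $w^2\ln^2w\ll\epsilon\ll1$. Down to that resolution one sees the unreconstructed Fermi surface of $\bar K$, with volume $N_L=\bar N(0)$. Ordered vacancies would generically split the bands already at order $w$. Taking $\epsilon=w^2$ in Eq. (7) gives

$$N_L-N=mc+O(w^2\ln^2w).\tag{9}$$

Thus $N_L$ and $N$ can each move at first order, but their difference stays pinned. No expansion in $c$ is used. Related weak-disorder estimates for independent on-site potentials appear in Ref. [14].

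In the dilute limit the deviation from an integer can be bounded by the measured linewidth itself. Let $\rho$ be the clean density of states, $\Gamma$ the half-width averaged over the Fermi surface, and $\gamma=\pi\rho\Gamma/c$. To leading order in $c$, for independent vacancies with any potential and $\gamma\le1$,

$$\mathrm{dist}\Big(\frac{N_L-N}{c},\,\mathbb Z\Big)\le\Phi(\gamma)\equiv\frac{\arcsin\sqrt\gamma-\sqrt{\gamma(1-\gamma)}}{\pi}\le\frac{\gamma^{3/2}}2 .\tag{10}$$

The linewidth therefore limits the fractional part of the shift and leaves its integer part free. The value $\Delta n\approx0.5$ of Ref. [4] corresponds to $(N_L-N)/c\approx4.25$, in qualitative agreement with the broad lines found there.

Our results have limits. They concern independent electrons, as does Ref. [4]. Sharpness includes a locality assumption, which we have not derived from the averaged spectrum alone. We have not evaluated $X$ for the first-principles potential. That potential is repulsive on Se, like Eq. (2), but its large linewidths show that it is not transparent. Nor do we decide whether the metallic phase of real samples contains Fe vacancies, which some experiments dispute [15].

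In conclusion, a disordered metal with a sharp Fermi surface obeys Luttinger's theorem up to an integer combination of cluster probabilities. Repulsive vacancies can realize a large shift of this kind while keeping a discontinuous momentum distribution and an unreconstructed Fermi surface. The shift is independent of short-range order and is unchanged to first order in the vacancy potential.

# Supplementary information

We use four standard facts.

- **(F1) Min–max.** The count $\mathcal N(O)=\tau(1_{O<0})$ is the largest dimension per cell of a covariant subspace on which $O$ is negative. It is therefore invariant under invertible congruence and decreasing in $O$. A perturbation of rank $r$ per cell changes it by at most $r$.
- **(F2) Jaffard's lemma** [16]. If a matrix on $\mathbb Z^d$ decays faster than any power of $|x-y|$ and is invertible on $\ell^2$, its inverse has the same decay. It is then also invertible on $\ell^\infty$.
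- **(F3)** If two orthogonal projections have a trace-class difference, its trace is an integer [17].
- **(F4)** Krein's trace formula [18] gives $|\mathrm{Tr}[F(O)-F(O')]|\le\|F'\|_\infty\|O-O'\|_1$ for smooth $F$ and bounded Hermitian $O,O'$.

## I. Details of the quantization law

Extend $K=H-\mu$ by $+1$ on the removed orbitals. This changes neither $N$ nor the solutions at $\mu$. Products and adjoints of local operators are local. The allowed configurations form a compact space in the product topology. Filling vacancies keeps a configuration allowed, so those with finitely many vacancies are dense.

**Step 1: division by $K_0$.** Suppose that a local $L$ annihilates every Fermi-surface wave $\psi_k=e^{ikx}u_k$. We claim that $L=L'K_0$ with $L'$ local.

Consider the symbol $L(\eta,k)=\sum_yL_{0y}(\eta)e^{iky}$. Locality means that each of its $k$ derivatives is bounded and has rapidly decaying sensitivity to distant vacancies. Near the Fermi surface,

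$$K_0(k)^{-1}=u_ku_k^\dagger/\xi_k+\text{smooth terms},$$

where $\xi_k$ is the band energy measured from $\mu$. The function $L(\eta,k)u_ku_k^\dagger$ vanishes on $\xi_k=0$, and $\nabla\xi_k\neq0$ there. By Taylor's formula, $L'(\eta,k)=L(\eta,k)K_0(k)^{-1}$ is smooth, with $C^j$ norm bounded by a multiple of the $C^{j+1}$ norm of $L$. The same bound applies to differences between configurations. This proves the claim.

Sharpness gives $KM\psi_k=0$, so

$$KM=RK_0,\qquad M^\dagger K=K_0R^\dagger,\tag{S1}$$

with $R$ local and equal to 1 without vacancies.

By (S1), $(R^\dagger M-1)\psi_k$ is annihilated by $K_0$. For finitely many vacancies this function decays rapidly. It must then vanish, because $K_0(k)$ is invertible almost everywhere. By density and continuity it vanishes for all configurations. A second division gives

$$R^\dagger M=1+YK_0,\qquad Y\text{ local}.\tag{S2}$$

If $\phi$ is bounded and $K\phi=0$, sharpness gives $\phi=M\chi$ with $K_0\chi=0$. By (S2), $\chi=R^\dagger\phi$. Hence

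$$K\phi=0\ \Longrightarrow\ \phi=MR^\dagger\phi,\quad K_0R^\dagger\phi=0.\tag{S3}$$

In particular $K$ has no zero mode in $\ell^2$, since $K_0$ has none.

**Step 2: the doubled system has no bounded zero mode.** Let $\lambda>0$ satisfy $\lambda\sup_\eta\|Y\|<2$, and define

$$\mathcal K_\lambda=\begin{pmatrix}K&\lambda R\\ \lambda R^\dagger&-K_0\end{pmatrix}.$$

A bounded zero mode $(\phi,\chi)$ obeys $K\phi=-\lambda R\chi$ and $\lambda R^\dagger\phi=K_0\chi$. Apply $\lambda M^\dagger$ to the first equation and use (S1), (S2) and the second equation:

$$\big(K_0^2+\lambda^2+\lambda^2K_0Y^\dagger\big)\chi=0 .$$

Since $\|\lambda^2(K_0^2+\lambda^2)^{-1}K_0\|\le\lambda/2$, the operator in parentheses is invertible on $\ell^2$. By (F2), $\chi=0$. Then $K\phi=0$ and $R^\dagger\phi=0$, so $\phi=0$ by (S3).

**Step 3: a uniform gap.** There is $b>0$ such that $\|\mathcal K_\lambda f\|_\infty\ge b\|f\|_\infty$ for all $f$ and all configurations. Otherwise take a sequence of configurations and functions with $\|f_n\|_\infty=1$ and $\|\mathcal K_\lambda f_n\|_\infty\to0$, translated so that $|f_n(0)|\ge1/2$. Along a subsequence both converge pointwise. The limit is a nonzero bounded zero mode, contradicting Step 2.

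For real $t$ with $0<|t|\le b/2$, the resolvents $(\mathcal K_\lambda\pm it)^{-1}$ act on $\ell^\infty$ by (F2), with norm at most $2/b$. They are adjoints of each other, so the same bound holds on $\ell^1$ and, by interpolation, on $\ell^2$. Letting $t\to0$ shows that the spectrum avoids $(-b/2,b/2)$.

By (F1), $\mathcal N(\mathcal K_\lambda)$ is therefore constant over the allowed range of $\lambda$. It lies between the counts of $K\oplus(-K_0)$ below $\pm\lambda\sup_\eta\|R\|$. That operator has no $\ell^2$ zero mode, so its count is continuous at zero. Letting $\lambda\to0$ gives

$$\mathcal N(\mathcal K_\lambda)=N+\nu-n_0.\tag{S4}$$

**Step 4: counting.** Fix $\lambda$, and let $\Theta(\eta)$ project on the negative spectrum of $\mathcal K(\eta)=\mathcal K_\lambda$. If $\eta_0=1$, let $\eta'$ be $\eta$ with that vacancy filled. By locality, $\mathcal K(\eta)-\mathcal K(\eta')$ has absolutely summable elements and is continuous in $\eta$ in trace norm.

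Write $\Theta$ as a contour integral through the gap. The resolvents on the contour are uniformly bounded and strongly continuous in $\eta$. The resolvent identity then shows that $\Theta(\eta)-\Theta(\eta')$ is trace class and that

$$j(\eta)=\mathrm{Tr}[\Theta(\eta)-\Theta(\eta')]$$

is continuous. It is an integer by (F3). By compactness, $j$ depends on finitely many sites.

Take a large box $\mathcal B$, and let $\eta_{\mathcal B}$ keep only the vacancies inside it. Insert them one at a time in lexicographic order. Except near the boundary, each site contributes the same average, so

$$|\mathcal B|^{-1}\big\langle\mathrm{Tr}[\Theta(\eta_{\mathcal B})-\Theta(0)]\big\rangle\to\langle\eta_0\,j(\eta_{\le0})\rangle .\tag{S5}$$

Here $\eta_{\le0}$ keeps the vacancies at or before the origin.

To evaluate the left side, write $\Theta=F(\mathcal K)$ with a smooth step $F$. The operator $\mathcal K(\eta_{\mathcal B})$ differs from $\mathcal K(\eta)|_{\mathcal B}\oplus\mathcal K(0)|_{\mathcal B^c}$ by $O(|\partial\mathcal B|)$ in trace norm. By (F4), the trace in (S5) equals

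$$\mathrm{Tr}F(\mathcal K(\eta)|_{\mathcal B})-\mathrm{Tr}F(\mathcal K(0)|_{\mathcal B})+O(|\partial\mathcal B|).$$

Approximating $F$ by polynomials shows that its average per cell tends to $\tau(\Theta)-\tau(\Theta(0))$. The clean operator $\mathcal K(0)$ has eigenvalues $\pm(K_0^2+\lambda^2)^{1/2}$, so $\tau(\Theta(0))=\nu$. With (S4),

$$N-n_0=\langle\eta_0\,j(\eta_{\le0})\rangle .$$

An integer-valued function of finitely many binary variables is a polynomial in them with integer coefficients. This proves Theorem 1. ∎

## II. Exact count and error bounds for transparent vacancies

**Proof of Theorem 2(a).** No hopping connects two vacancies, so $QK_0Q$ is a direct sum of copies of $h-\mu$. Thus $H_*-\mu$ is the Schur complement of $QK_0Q$ in $K_0$. With $J=P-(QK_0Q)^{-1}QK_0P$, we have $QK_0J=0$ and $PK_0J=H_*-\mu$.

If $H_*\phi=\mu\phi$, then $\chi=J\phi$ solves $K_0\chi=0$ and $\phi=P\chi$. Conversely, $K_0\chi=0$ implies $\chi=JP\chi$, and hence $H_*P\chi=\mu P\chi$. So $H_*$ is sharp, with $M=P$.

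For any $W=PWP$, the invertible map $J+Q$ gives the congruence [19]

$$(J+Q)^\dagger(K_0+W)(J+Q)=(H-\mu)\oplus QK_0Q .$$

By (F1),

$$N+mc=\mathcal N(K_0+W).\tag{S6}$$

Setting $W=0$ gives Eq. (3). ∎

**Proof of Eq. (7).** We use a Birman–Schwinger type splitting. Write $K_0+W=\bar K+\Lambda B_W\Lambda$. The operator $-B_W$ is the Hermitian part of $B$, so $\tau(B_W^2)\le X$. The spectral part of $B_W$ outside $[-\frac12,\frac12]$ therefore has rank at most $4X$ per cell.

With that part removed, the operator lies between $\bar K-\frac12(|\bar K|+\epsilon)$ and $\bar K+\frac12(|\bar K|+\epsilon)$. These two are negative exactly where $\bar K<\epsilon$ and $\bar K<-\epsilon$, respectively. Now apply (F1) and (S6). ∎

**Three estimates.** First, a regular Fermi surface gives $\bar N(t)-\bar N(-t)\le Ct$, uniformly for small $w$. Integration by parts yields

$$\tau(\Lambda^{-2})\le C|\ln\epsilon|,\qquad\tau(\Lambda^{-4})\le C/\epsilon.\tag{S7}$$

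Second, let $U$ have finite range and zero mean, and let the autocovariance of each of its elements have absolute sum at most $a^2$. For nonrandom $f$,

$$\big\langle\|\Lambda^{-1}Uf\|^2\big\rangle\le Ca^2\,\tau(\Lambda^{-2})\,\|f\|^2.\tag{S8}$$

Indeed, $U$ is a finite sum of terms, each a scalar random field times a fixed shift and orbital matrix. Absorb the fixed factor into $f$. A field with spectral density $s(q)\le a^2$ then contributes $\iint dk\,dq\,s(q)|\Lambda_{k+q}^{-1}\hat f(k)|^2$. Integrating over $q$ gives (S8).

Applying (S8) to $f=\Lambda^{-1}e$, for each orbital $e$ of one cell, gives $X\le C(w^2+\epsilon^2)\ln^2\epsilon$. This is the last claim of Theorem 3.

Third, suppose $F=(i\epsilon-\bar K-T)^{-1}$ with $\|T\|\le C\epsilon$ and $\|F\|\le C/\epsilon$. Then

$$\|\Lambda F\Lambda\|\le C'.\tag{S9}$$

To see this, put $F_0=(i\epsilon-\bar K)^{-1}$ and write $F=F_0+F_0TF_0+F_0TFTF_0$. Then use $\|\Lambda F_0\Lambda\|\le\sqrt2$ and $\|\Lambda F_0\|^2\le2/\epsilon$.

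**Proof of Eq. (8).** For $\mathrm{Im}\,\zeta=\epsilon$, define

$$G=(\mu+\zeta-H)^{-1},\qquad\hat G=(\zeta P-K_0-W)^{-1},\qquad\bar G=(\zeta D-\bar K)^{-1},$$

with $G$ set to zero on the removed orbitals. Block inversion gives $\hat G=JGJ^\dagger-(QK_0Q)^{-1}$. Together with $D\ge1-c$, this shows that

$$G=P\hat GP,\qquad\|\hat G\|,\ \|\bar G\|\le C/\epsilon.\tag{S10}$$

Take $\zeta=i\epsilon$, so that $\hat G^{-1}=\bar G^{-1}+\Lambda B\Lambda$. By (S9), $g=\Lambda\bar G\Lambda$ has norm at most a constant $g_0$. Split $B=B_1+B_2$ by singular values at the threshold $1/(2g_0)$. Then $\|B_1\|\le1/(2g_0)$, and $B_2$ has rank at most $4g_0^2X$ per cell. The operator

$$G_1=(\bar G^{-1}+\Lambda B_1\Lambda)^{-1}=\Lambda^{-1}(1+gB_1)^{-1}g\,\Lambda^{-1}$$

has norm at most $2g_0/\epsilon$. The difference $\hat G-G_1=-\hat G\Lambda B_2\Lambda G_1$ has rank at most $4g_0^2X$ and norm at most $C/\epsilon$. Hence $\tau|\hat G-G_1|\le CX/\epsilon$.

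Next, $G_1-\bar G=-\Lambda^{-1}(1+gB_1)^{-1}gB_1g\,\Lambda^{-1}$. Hölder's inequality with exponents $(4,2,4)$ and (S7) give

$$\tau|G_1-\bar G|\le2g_0^2\,\tau(\Lambda^{-4})^{1/2}X^{1/2}\le C\sqrt{X/\epsilon}.$$

Neither multiplication by $P$ nor configuration averaging increases the norm $\tau|\cdot|$. Finally,

$$\langle P\bar GP\rangle(k)=D\bar G(k)D+\int S(dq)\,\Pi\bar G(k-q)\Pi .$$

Taking anti-Hermitian parts proves Eq. (8). ∎

## III. Convergence of the spectral function at the Fermi level

Here $W=0$ and $|\zeta|\le C\epsilon$. Eliminating the bands away from $\mu$ gives, uniformly near the Fermi surface,

$$\bar G(k)=\frac{u_ku_k^\dagger}{\zeta d_k-\xi_k}+O(1).\tag{S11}$$

**Proof of Theorem 2(b).** Put $\delta P=P-D$. The identities $\hat G=\bar G-\zeta\bar G\,\delta P\,\hat G=\bar G-\zeta\hat G\,\delta P\,\bar G$ and $\langle\delta P\rangle=0$ give

$$\langle G\rangle=D\bar GD+(1-\zeta D\bar G)\,\langle\delta P\,\hat G\,\delta P\rangle\,(1-\zeta\bar GD).$$

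By (S9) and (S10), $\|\Lambda\hat G\Lambda\|\le C$. The Cauchy–Schwarz inequality with (S7) and (S8) then gives $\|\langle\delta P\,\hat G\,\delta P\rangle\|\le C|\ln\epsilon|$.

The averaged spectral measure at momentum $k$ has uniformly bounded support, and its moments are trigonometric polynomials. It is therefore weakly continuous in $k$, and the operator bound holds at every $k$:

$$\langle G(k,\mu+\zeta)\rangle=D\bar G(k)D+O(|\ln\epsilon|).\tag{S12}$$

At a Fermi point $k_F$, (S11) and (S12) give $\zeta\langle G\rangle\to Z_{k_F}$. The spectral measure thus has an atom at $\mu$ of weight exactly $Z_{k_F}$.

Now move a signed distance $\kappa$ from $k_F$ along $v_{k_F}$, and put $\zeta=|\kappa|z$ with $\mathrm{Im}\,z>0$. As $\kappa\to0^\pm$,

$$|\kappa|\langle G\rangle\to\frac{Z_{k_F}}{z\mp v^*},\qquad v^*=|v_{k_F}|/d_{k_F}.$$

Convergence of Stieltjes transforms implies vague convergence of the rescaled measures. So the weight $Z_{k_F}$ concentrates at $\omega-\mu=v^*\kappa\,[1+o(1)]$. It is occupied for $\kappa<0$ and empty for $\kappa>0$.

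By weak continuity, the rest of the measure converges to the measure at $k_F$ with its atom at $\mu$ removed. The occupied weight of this rest has the same limit from both sides. The jump is therefore $Z_{k_F}$. ∎

**Proof of Theorem 2(c).** By (S11) and bounded convergence, $-\pi^{-1}\mathrm{Im}\,\bar G$ at $\zeta=i\epsilon$ converges weakly to $A_0$. By Eq. (8), it remains to show that $X/\epsilon\to0$.

Let $e_k$ be the distance from $\mu$ to the nearest band at $k$. Then

$$\frac X\epsilon\le C\int S(dq)\,I_\epsilon(q),\qquad I_\epsilon(q)=\int\frac{\epsilon\,dk}{(e_k+\epsilon)(e_{k+q}+\epsilon)} .$$

The Cauchy–Schwarz inequality and (S7) give $I_\epsilon\le C$.

Fix a non-nesting $q$, and let $\mathcal U$ be a neighborhood of the set where $e_k=e_{k+q}=0$. Outside $\mathcal U$, at each $k$ one denominator is bounded below, so that region contributes $O(\epsilon|\ln\epsilon|)$. Inside $\mathcal U$, Cauchy–Schwarz bounds the contribution by $C[\epsilon\int_{\mathcal U}dk\,(e_k+\epsilon)^{-2}]^{1/2}$. As $\epsilon\to0$, the bracket is at most a constant times the Fermi-surface area in the closure of $\mathcal U$, which can be made arbitrarily small. Hence $I_\epsilon(q)\to0$, and dominated convergence completes the proof. ∎

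## IV. Bound by the linewidth in the dilute limit

Unlike the theorems, this derivation keeps only first order in $c$. It starts from the standard dilute-alloy formulas [8].

Let $e^{2i\delta_a}$, with $|\delta_a|\le\pi/2$, be the eigenvalues of the single-vacancy scattering matrix at $\mu$. The self-energy is $c\,t_{kk}$, and

$$\int dk\,\delta(\xi_k)\,t_{kk}=-\frac1\pi\sum_ae^{i\delta_a}\sin\delta_a .$$

Its real part shifts the Fermi surface and its imaginary part gives the width. The Friedel sum rule gives the density, with some integer $m$:

$$N_L-n_0=\frac c\pi\sum_a\sin\delta_a\cos\delta_a,\qquad\gamma=\sum_a\sin^2\delta_a,\qquad N-n_0=\frac c\pi\sum_a\delta_a-mc .$$

Therefore

$$\Big|\frac{N_L-N}c-m\Big|\le\frac1\pi\sum_a|\delta_a-\sin\delta_a\cos\delta_a|=\sum_a\Phi(\sin^2\delta_a).$$

The derivative $\Phi'(\gamma)=\pi^{-1}\sqrt{\gamma/(1-\gamma)}$ is increasing and $\Phi(0)=0$, so the sum is at most $\Phi(\gamma)$. A single scattering channel gives equality. Also,

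$$\Phi(\gamma)=\frac{\gamma^{3/2}}\pi\int_0^1\sqrt{\frac s{1-\gamma s}}\,ds\le\gamma^{3/2}\Phi(1)=\frac{\gamma^{3/2}}2,$$

which gives Eq. (10).
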